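# Statistically Optimal Generative Modeling with Minimum Memorization of the Training Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much an accurate generative model must reveal about its training set. The data are the push-forward of the uniform law on $[0,1]^d$, $d\ge3$, by an arbitrary $\beta$-Hölder map into $\mathbb R^D$, with $\beta\ge1$. Wasserstein-1 accuracy $\varepsilon$ has three costs: order $\varepsilon^{-(2\beta+d-2)/\beta}$ examples, a total membership-inference advantage of order $\varepsilon^{-(\beta+d-1)/\beta}$, and, when $D$ is large, order $\varepsilon^{-d/\beta}$ training examples that can be recognized from generated samples with almost no false alarms. These lower bounds hold for every algorithm. A single learner matches all three, with no logarithmic factor and with constants independent of $D$. In particular, in the Lipschitz model every rate-optimal learner exposes a constant fraction of its training set on some high-dimensional distribution, however far its output is from the empirical distribution. Any additional smoothness allows this fraction to vanish at an explicit rate.

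## 1 Introduction

A generative model should learn a distribution without giving away the examples it was trained on. Vardanyan et al. (2024) studied the compatibility of these goals through the distance between the learned and the empirical distributions. For Lipschitz generators, their left-inverse-penalized estimator (LIPERM) has the optimal error $n^{-1/d}$ and stays at distance of order $n^{-1/d}$ from the empirical distribution.

This criterion excludes resampling the training set. It does not tell us whether the generated examples can be attributed to individual training examples. The usual way to examine that is a membership test, which looks at the model and decides whether a given point was used in training. We ask how well such tests can be resisted by an accurate model, and we answer the question up to constant factors for every smoothness $\beta\ge1$.

**Contributions** Suppose that all membership tests are required to satisfy $\mathrm{TPR}\le e^\alpha\,\mathrm{FPR}+\delta$, where TPR and FPR are the true and false positive rates. We prove that in high ambient dimension the minimax risk is of order

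$$
n^{-\frac{\beta}{2\beta+d-2}}+\big(n(\alpha+\delta)\big)^{-\frac{\beta}{\beta+d-1}}+(n\delta)^{-\frac{\beta}{d}},
$$

truncated at one. In fixed ambient dimension the last term disappears.

The lower bounds cover GANs, diffusion models and all other procedures, and they already hold for left-invertible generators. The upper bound needs no injectivity, reach or density assumption, and it is attained under worst-case differential privacy. Taking $\delta=1$ removes the constraint and gives the exact minimax rate for smooth generators, uniformly in $D$. To our knowledge, even this special case is new for $\beta>1$.

**Prior work** Schreuder et al. (2021) gave risk bounds for the push-forward model. Lee et al. (2022) proved the lower bound $n^{-\beta/(2\beta+d-2)}$. Stéphanovitch et al. (2024) attained this rate for general smooth maps on the torus, up to logarithmic factors and constants depending on $D$. Regular manifolds are treated by Divol (2022) and Tang and Yang (2023).

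Under differential privacy, the rate $(n\alpha)^{-1/d}$ on the cube is due to Boedihardjo et al. (2024) and He et al. (2023). He (2026) and Zare Moayedi et al. (2026) replace the exponent by one involving an intrinsic dimension. Lalanne et al. (2026) obtain our first two exponents for transport maps between smooth, positive densities on a known cube. Here the support is unknown and may be singular, and learning it produces the third term.

Memorization is known to be necessary in some prediction and optimization problems (Feldman, 2020; Brown et al., 2021; Attias et al., 2024). Our lower bounds build on tracing (Dwork et al., 2015), and Proposition 1 is an application of the score attack of Cai et al. (2023). The upper bound uses the link between public data and sample compression (Ben-David et al., 2023), private hypothesis selection (Bun et al., 2019), and Yomdin's (1983) covering of near-critical values. The main new ingredients are the construction behind Theorem 2, the compression scheme of Proposition 2, and the layered selection that exploits it.

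**Notation** Throughout, $d\ge3$ and $\beta\ge1$. Constants, including those in $\lesssim$ and $\asymp$, depend only on $(d,\beta)$ unless stated otherwise. The uniform law on $[0,1]^d$ is $\mathcal U_d$, and $P_g=g\sharp\,\mathcal U_d$. Vectors carry the Euclidean norm and derivatives the operator norm.

For a signed measure $\nu$, we write $\nu f=\int f\,d\nu$, denote its total variation norm by $|\nu|$, and set
$$\|\nu\|_*=\sup\{\nu f: f\text{ is 1-Lipschitz},\ f(0)=0\}.$$
Thus $\mathsf W_1(P,P')=\|P-P'\|_*$. Given $h=2^{-J}$, the $m=h^{-d}$ dyadic cubes of side $h$ are called *cells*. A *coded list* is a countable set with a function $\operatorname{len}$ satisfying $\sum e^{-\operatorname{len}}\le1$. The bit lengths of a prefix-free code have this property.

## 2 Smooth Generators and Membership Tests

Put $k=\lceil\beta\rceil-1$. Let $\mathcal G$ consist of the $C^k$ maps $g:[0,1]^d\to\mathbb R^D$ with
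$$
\|\nabla^jg(u)\|\le1\quad(0\le j\le k),\qquad \|\nabla^kg(u)-\nabla^kg(v)\|\le\|u-v\|^{\beta-k}.
$$
These maps are 1-Lipschitz and take values in the unit ball. Other Hölder radii follow by scaling. Let $\mathcal G^\circ\subset\mathcal G$ consist of the maps with an $L_0$-Lipschitz left inverse, where $L_0$ is a sufficiently large constant.

A *learner* is a randomized map from $(X_1,\dots,X_n)$ to a distribution $\widehat P$. It is *$\varepsilon$-accurate* on a class if $\mathbb E\,\mathsf W_1(\widehat P,P_g)\le\varepsilon$ whenever $g$ is in the class and the $X_i$ are i.i.d. from $P_g$.

A *membership test* flags a point $x$ with probability $T(\widehat P,x)$. It may depend on $g$, but it has no other access to the training set. With $X_0\sim P_g$ an independent example, define
$$
\mathrm{TPR}=\frac1n\sum_{i=1}^n\mathbb E\,T(\widehat P,X_i),\qquad \mathrm{FPR}=\mathbb E\,T(\widehat P,X_0).
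$$
We call a learner *$(\alpha,\delta)$-discreet* if, for every $g\in\mathcal G$ and every test,
$$\mathrm{TPR}\le e^\alpha\,\mathrm{FPR}+\delta.\tag{MEM}$$
Here $\alpha$ limits weak evidence spread over many examples. The quantity $n\delta$ limits the expected number of *exposed* examples, those recognized by a test with negligible FPR.

A learner is $(\alpha,\delta)$-*differentially private* (DP) if $\mathbb P(\widehat P\in B)\le e^\alpha\mathbb P(\widehat P'\in B)+\delta$ for every event $B$, whenever $\widehat P,\widehat P'$ are its outputs on two datasets differing in one entry.

**Lemma 1.** *Every $(\alpha,\delta)$-DP learner is $(\alpha,\delta)$-discreet.*

*Proof.* Let $\widehat P'$ be the output when $X_i$ is replaced by $X_0$. Conditioning on all the examples gives $\mathbb E\,T(\widehat P,X_i)\le e^\alpha\mathbb E\,T(\widehat P',X_i)+\delta$. By exchangeability, the last expectation is the FPR. ∎

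We prove the lower bounds under the weaker of these two requirements and the upper bounds under the stronger.

## 3 Main Result: The Price of Not Memorizing

Let $R_n(\alpha,\delta,D)$ be the infimum of $\sup_{g\in\mathcal G}\mathbb E\,\mathsf W_1(\widehat P,P_g)$ over $(\alpha,\delta)$-discreet learners. With $1/0=\infty$, put
$$
\psi_n=n^{-\frac{\beta}{2\beta+d-2}}+\big(n(\alpha+\delta)\big)^{-\frac{\beta}{\beta+d-1}}.
$$

**Theorem 1.** *Let $n\ge1$ and $\alpha,\delta\in[0,1]$.*

*(a) If $D\ge D_n:=Cn^{2+4\beta/d}\log(2n)$, then*
$$R_n(\alpha,\delta,D)\asymp1\wedge\big(\psi_n+(n\delta)^{-\beta/d}\big).$$
*The upper bound holds for every $D$.*

*(b) For every $D\ge d$, there is $C_D$, depending only on $(d,\beta,D)$, such that*
$$c\,(1\wedge\psi_n)\le R_n(\alpha,\delta,D)\le C_D\,(1\wedge\psi_n).$$

*Both statements also hold with "discreet" replaced by "differentially private".*

The next two subsections give the lower bounds in a more explicit form. Their proofs are in Appendix B.

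### 3.1 Warm-up: The Case of Arbitrary Ambient Dimension

**Proposition 1.** *Let $D\ge d$ and $\varepsilon\le\varepsilon_0$, a small constant. If a learner is $\varepsilon$-accurate on $\mathcal G^\circ$, then $n\gtrsim\varepsilon^{-(2\beta+d-2)/\beta}$. Moreover, some $g\in\mathcal G^\circ$ and some test satisfy*
$$n(\mathrm{TPR}-\mathrm{FPR})\gtrsim\varepsilon^{-(\beta+d-1)/\beta}.$$

The bound on $n$ is the known minimax lower bound, which the same argument recovers. The test has $\mathrm{FPR}=1/2$, so it need not identify any example with confidence.

### 3.2 The Case of High Ambient Dimension

**Theorem 2.** *Let $\varepsilon\le\varepsilon_0$, $0<\gamma\le1/n$ and $D\ge Cn^2(n/\gamma)^{2\beta/d}\log(2n/\gamma)$. For every learner that is $\varepsilon$-accurate on $\mathcal G^\circ$, there are $g\in\mathcal G^\circ$ and a test with*
$$\mathrm{FPR}\le\gamma,\qquad n\,\mathrm{TPR}\gtrsim\varepsilon^{-d/\beta}.$$
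*The test accesses $\widehat P$ only by drawing $O(\varepsilon^{-d/\beta})$ examples from it.*

**Corollary 1.** *Let $\beta=1$, $D\ge D_n$ and $Bn^{-1/d}\le\varepsilon_0$. For every learner that is $Bn^{-1/d}$-accurate on $\mathcal G^\circ$, some $g\in\mathcal G^\circ$ and some test have $\mathrm{FPR}\le1/n$ and $\mathrm{TPR}\gtrsim B^{-d}$.*

**Remark 1.** Place the unit ball in $[0,1]^D$ by a translation and a scaling. By Theorem 2 of Vardanyan et al. (2024), LIPERM has the accuracy required in Corollary 1 when its two function classes contain $\mathcal G^\circ$ and the corresponding left inverses. This is so for every penalty weight. Left invertibility therefore does not prevent the exposure of a constant fraction of the training set.

**Remark 2.** For general $\beta$, consider learners with the optimal error $n^{-\beta/(2\beta+d-2)}$. The smallest possible worst-case advantage $\mathrm{TPR}-\mathrm{FPR}$ is of order $n^{-(\beta-1)/(2\beta+d-2)}$. In high dimension, the smallest possible number of exposed examples is of order $n^{d/(2\beta+d-2)}$. By Theorem 1, one learner attains both.

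## 4 Precision of a Learner with Few Anchors

Fix $h=2^{-J}$, $m=h^{-d}$ and $\alpha\in(0,1]$. The learner uses $2m$ examples without any protection. We call them *anchors* and denote them by $X_1,\dots,X_m$ and $X'=\{X'_1,\dots,X'_m\}$. It also uses three further batches of $N$ examples.

It needs finite lists $\mathcal L_1,\dots,\mathcal L_J\subset\mathcal G$ and a coded list $\mathcal M$ of measures. For $\beta>1$, Section 5 builds them from $X_1,\dots,X_m$. For $\beta=1$, we take $\mathcal L_j=\{0\}$, and $\mathcal M$ is not used.

There is also an *anchor-free version*. In it, $X'=\emptyset$ and $\mathcal L_j$ is a minimal $2^{-j}$-net of $\mathcal G$ in the uniform norm. The list $\mathcal M$ consists of the $P_g$ with $g$ in a minimal $h^\beta$-net, and $\operatorname{len}=\log|\mathcal M|$.

Let $A\ge1$ be a large constant, $L=\lceil(\beta-1)J\rceil$ and $r_l=Ah2^{-l}$.

**Algorithm 1.**

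1. **Sites.** For $g\in\mathcal L_j$, let $S_j(g)$ be the image under $g$ of the centers of the dyadic cubes of side $2^{-j}$. Let $n_j(g)$ count the examples of batch 1 at distance greater than $A2^{-j}$ from $S_j(g)$. Draw $g_j\in\mathcal L_j$ with probability proportional to $e^{-\alpha_jn_j(g)/2}$, where $\alpha_j=\alpha2^{j-J-1}$. Set
$$S=\{0\}\cup X'\cup\bigcup_{j=1}^JS_j(g_j),\qquad\rho(x)=\operatorname{dist}(x,S),$$
and let $\Pi$ be a nearest-point map onto $S$.

2. **Masses.** For $0\le l<L$, set $\chi_l=\zeta(\rho/r_l)-\zeta(\rho/r_{l+1})$, where $\zeta(t)=1\wedge(2-t)_+$. Let $P_N$ be the empirical measure of batch 2. Add independent Laplace noise of scale $4/(N\alpha)$ to the mass at every site of $\Pi\sharp P_N$ and of each $\Pi\sharp(\chi_lP_N)$. Call the results $\widehat\mu$ and $\widehat\mu_l$.

3. **Layers.** For $0\le l<L$, put $a_l=2^{-l}h^{\beta-1}/m$ and form the candidates
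$$\chi_l\widetilde P-\widehat\mu_l+a_l\sum_{s\in S}w_s\delta_s,\qquad\widetilde P\in\mathcal M,\ w\in\mathbb Z^S,$$
with code length $\operatorname{len}(\widetilde P)+\sum_s\big(1+2\log(1+|w_s|)\big)$. Select a candidate $\widehat\nu_l$ by Lemma 3 of Appendix A, using batch 3, the weight $\chi_l$ and the privacy level $\alpha/(2(l+1)^2)$.

4. **Generator.** Output $\widehat g\in\mathcal G$ minimizing $\|P_g-\widehat\mu-\sum_l\widehat\nu_l\|_*$ to within $h^\beta$.

**Theorem 3.** *For any fixed anchors, Algorithm 1 is $(\alpha,0)$-DP in the remaining examples. Suppose that $J\ge J_0$, a large constant, and that*
$$N\ge h^{-(2\beta+d-2)},\qquad N\alpha\ge h^{-(\beta+d-1)}.\tag{1}$$
*Then, for every $D$ and every $g\in\mathcal G$,*
$$\mathbb E\,\mathsf W_1(P_{\widehat g},P_g)\le Ch^\beta.$$
*The anchor-free version satisfies the same bound with $C$ replaced by $C_D$.*

**Remark 3.** Step 4 may be restricted to any subclass containing the true generator. If that subclass is $\mathcal G^\circ$, the output also has the deviation of order $n^{-1/d}$ from the empirical distribution given by Proposition 1 of Vardanyan et al. (2024).

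**Remark 4.** The anchors can be read as public data. Theorems 2 and 3 show that order $\varepsilon^{-d/\beta}$ public examples are necessary and sufficient for $(1,0)$-DP learning with a sample size independent of $D$. For necessity, the proof of Lemma 1 shows that a learner with $p$ public examples among $n$ is $(1,p/n)$-discreet.

## 5 Handling Degenerate Generators

The metric entropy of $\mathcal G$ grows with $D$. We avoid it by describing $g$ through the latent positions of the anchors. Writing down these positions directly takes order $m\log m$ bits, which would put a logarithm in the rate.

Two facts remove this logarithm. Where $\nabla g$ is well conditioned, a position can be described in a bounded number of bits on average. Where $\nabla g$ is nearly singular, the image of $g$ is small, so most of it is unusually close to $X'$. Long descriptions are then needed mainly in layers with small $r_l$, where selection errors cost less.

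**Proposition 2.** *Let $\beta>1$ and $J\ge J_0$. From $X_1,\dots,X_m$ alone, one can construct nonempty lists $\mathcal L_j\subset\mathcal G$ with $\log|\mathcal L_j|\lesssim J2^{jd/\beta}$ and a coded list $\mathcal M$ of compactly supported finite measures, with the following property.*

*Suppose that all anchors are i.i.d. from $P_g$, with $g\in\mathcal G$, and write $X_i=g(U_i)$. There are an event $\mathcal E$ and a map $\widetilde g$, both determined by $g$ and $U_1,\dots,U_m$, such that:*

*(i) $\mathbb P(\mathcal E^c)\lesssim h^\beta$, and on $\mathcal E$ each $\mathcal L_j$ has an element within $C2^{-j}$ of $g$ in the uniform norm.*

*(ii) The error $\Delta=\int\|g-\widetilde g\|\,d\,\mathcal U_d$ satisfies $\mathbb E[\mathbf 1_{\mathcal E}\Delta]\lesssim h^\beta$.*

*(iii) For each $l\ge0$, on $\mathcal E$ some $\widetilde P_l\in\mathcal M$ agrees with $P_{\widetilde g}$ on $\{x:\operatorname{dist}(x,X')>2^{-l-1}h\}$, and*
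$$\mathbb E[\mathbf 1_{\mathcal E}\operatorname{len}(\widetilde P_l)]\lesssim(l+1)m.$$

The proof is in Appendix C.

## 6 Summary, Conclusion and Limitations

We have determined the trade-off between accuracy and membership leakage for smooth generative models, in fixed and in high ambient dimension. At the optimal rate, Lipschitz models force a constant membership advantage, while smoother models allow it to vanish. In high dimension, order $\varepsilon^{-d/\beta}$ examples must be exposed, and all the others can be protected.

**Limitations** The lower bounds are worst-case statements, and their tests know the population. They establish attribution, not verbatim copying. We do not locate the transition between fixed $D$ and $D\ge D_n$. The upper bound assumes a well-specified model with known $d$ and $\beta$. Algorithm 1 searches exponentially large lists, and we make no claim about efficient training.

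# Appendix

We use the following standard results.

*Entropy* (Kolmogorov–Tikhomirov; van der Vaart and Wellner, 1996, Theorem 2.7.1). For $t\le1$, a bounded set of $\beta$-Hölder maps $[0,1]^d\to\mathbb R^p$ has a uniform $t$-net of log-cardinality $O(t^{-d/\beta})$. The constant also depends on $p$ and on the Hölder bound.

*Privacy* (Dwork and Roth, 2014, Chapter 3). If replacing one example changes a vector by at most $s$ in $\ell_1$, adding independent Laplace noise of scale $s/\alpha$ is $(\alpha,0)$-DP. If it changes each of a family of scores by at most $s$, sampling proportionally to a fixed prior times $\exp(-\alpha\cdot\text{score}/(2s))$ is $(\alpha,0)$-DP. Privacy levels add under composition.

## A Proof of the upper bound on the risk

### A.1 Two auxiliary lemmas

**Lemma 2.** *Fix $S$ as in Step 1, with $X'$ contained in the image of some $g\in\mathcal G$. Let $\xi$ be a random signed measure on $S$. If a measure $v$ satisfies $\mathbb E\,\xi(B)^2\le v(B)$ for all $B\subset S$, then*
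$$\mathbb E|\xi|\lesssim\sqrt{m\,v(S)},\qquad\mathbb E\|\xi\|_*\lesssim h\sqrt{m\,v(S)}.$$

*Proof.* The first bound follows from Cauchy–Schwarz and $|S|\lesssim m$.

Each set making up $S$ is a 1-Lipschitz image of points of the latent cube. In each set, keep one point for every dyadic cube of side $2^{-i}$ that is represented. This gives a $\sqrt d\,2^{-i}$-net $S^i$ of $S$ with
$$|S^i|\le1+2^{id}+\sum_{j\le J}2^{d(i\wedge j)}\lesssim(J-i+1)2^{id}.$$
Take $S^0=\{0\}$ and $S^J=S$, and link each point of $S^i$ to a nearest point of $S^{i-1}$. Let $B^i_s\subset S$ be the set of descendants of $s\in S^i$. For each $i$, these sets partition $S$. Telescoping a test function along the links gives
$$
\mathbb E\|\xi\|_*\lesssim\sum_{i=1}^J2^{-i}\sum_{s\in S^i}\mathbb E|\xi(B^i_s)|\le\sum_{i=1}^J2^{-i}\sqrt{|S^i|\,v(S)}\lesssim2^{J(d/2-1)}\sqrt{v(S)},
$$
since $d\ge3$. ∎

The next lemma is a version of private hypothesis selection with variable code lengths.

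**Lemma 3.** *Fix $S$ and a function $\chi\ge0$ with $\chi\rho\le r$. Put $\nu=\chi P-\Pi\sharp(\chi P)$. Given a coded list of compactly supported finite signed measures and $N$ i.i.d. examples from $P$, there is an $(\alpha,0)$-DP selection $\widehat\nu$ such that, for every candidate $\nu^*$,*
$$
\mathbb E\|\widehat\nu-\nu\|_*\lesssim\|\nu^*-\nu\|_*+r\sqrt{\frac{1+\operatorname{len}(\nu^*)}N}+r\,\frac{1+\operatorname{len}(\nu^*)}{N\alpha}.
$$

*Proof.* Define $\nu_N$ like $\nu$, using the empirical measure. For 1-Lipschitz $f$, the quantity $\nu_Nf$ is an empirical mean of $\chi\cdot(f-f\circ\Pi)$, a function bounded by $r$.

For each pair of candidates $\xi,\xi'$, fix a 1-Lipschitz $f_{\xi\xi'}$ vanishing at $0$ with $(\xi-\xi')f_{\xi\xi'}\ge\|\xi-\xi'\|_*/2$. Put $p(\xi)=r\sqrt{2\operatorname{len}(\xi)/N}$ and
$$s(\xi)=p(\xi)+\sup_{\xi'}\big\{|(\xi-\nu_N)f_{\xi\xi'}|-p(\xi')\big\}\in[0,\infty).$$
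Replacing one example changes $s$ by at most $2r/N$. Hence drawing $\widehat\nu$ with probability proportional to $\exp\{-\operatorname{len}(\xi)-N\alpha s(\xi)/(4r)\}$ is $(\alpha,0)$-DP. It satisfies
$$\mathbb P\big(s(\widehat\nu)>s(\nu^*)+t\big)\le\exp\{\operatorname{len}(\nu^*)-N\alpha t/(4r)\}.\tag{2}$$

Let $W=\sup_{\xi,\xi'}\big(|(\nu_N-\nu)f_{\xi\xi'}|-p(\xi)-p(\xi')\big)_+$. Hoeffding's inequality and a union bound give $\mathbb P(W>t)\le2e^{-Nt^2/(2r^2)}$, so $\mathbb EW\lesssim r/\sqrt N$. Moreover,
$$
\begin{aligned}
s(\nu^*)&\le\|\nu^*-\nu\|_*+2p(\nu^*)+W,\\
s(\xi)&\ge\tfrac12\|\xi-\nu^*\|_*-\|\nu^*-\nu\|_*-2p(\nu^*)-W,
\end{aligned}
$$
where the second line takes $\xi'=\nu^*$. Apply this to $\xi=\widehat\nu$ and integrate (2). ∎

### A.2 Proof of Theorem 3

The functions $\chi_l$ are nonnegative, $(2/r_l)$-Lipschitz, and zero unless $r_l/2<\rho<2r_l$. Their sum is at most one, and it equals one when $2r_L\le\rho\le r_0$.

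**Privacy.** In each of Steps 1 and 3, the privacy levels sum to at most $\alpha$. The vector released in Step 2 has $\ell_1$-sensitivity at most $4/N$. Given the outputs of the preceding steps, a non-anchor example affects only the step using its batch. This proves the privacy claim.

**Decomposition.** Write $P=P_g$ and
$$\mu=\Pi\sharp P,\qquad\mu_l=\Pi\sharp(\chi_lP),\qquad\nu_l=\chi_lP-\mu_l.$$
We have $\|P-\mu-\sum_l\nu_l\|_*\le P[(1-\sum_l\chi_l)\rho]$ and $r_L\lesssim h^\beta$. Step 4 therefore gives
$$
\mathsf W_1(P_{\widehat g},P)\lesssim h^\beta+P[\rho\mathbf 1_{\rho>r_0}]+\|\widehat\mu-\mu\|_*+\sum_{l<L}\|\widehat\nu_l-\nu_l\|_*.\tag{3}
$$

In the anchor-free version, we let constants depend on $D$. Conclusions (i)–(iii) of Proposition 2 then follow from the entropy bound, with $\mathcal E$ the sure event, $\widetilde g$ a nearest element of the $h^\beta$-net, and $\widetilde P_l=P_{\widetilde g}$. In the anchored version with $\beta=1$, we also take $\mathcal E$ to be the sure event. The loss is at most 2, so $\mathcal E^c$ contributes $O(h^\beta)$. All expectations below are restricted to $\mathcal E$.

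**Sites.** In the anchored version with $\beta=1$, we have $\mathbb E\,P\rho\lesssim m^{-1/d}=h$. Indeed, a latent point has no latent anchor within distance $t\le\sqrt d$ with probability at most $e^{-cmt^d}$.

In all other cases, condition on the anchors. For $g'\in\mathcal L_j$, let $p_j(g')$ be the $P$-mass at distance greater than $A2^{-j}$ from $S_j(g')$. If $A$ is large enough, (i) provides a candidate with $p_j=0$. The normalizing sum in Step 1 is then at least one. Thus $g'$ is selected with probability at most
$$\mathbb E\,e^{-\alpha_jn_j(g')/2}\le e^{-N\alpha_jp_j(g')/4}.$$
A union bound gives $\mathbb E\,p_j(g_j)\le4(1+\log|\mathcal L_j|)/(N\alpha_j)$. Since $\rho\le1$ on the support of $P$,
$$
\mathbb E\,P[\rho\mathbf 1_{\rho>r_0}]\le\sum_{j=1}^J2A2^{-j}\,\mathbb E\,p_j(g_j)\lesssim\frac{2^J}{N\alpha}\sum_{j=1}^J4^{-j}(1+\log|\mathcal L_j|).
$$
The last sum is $O(2^{J(d-2)})$. With anchors, this follows from $\log|\mathcal L_j|\lesssim J2^{jd/\beta}$, $\beta>1$ and $d\ge3$. Without anchors, it follows from $\log|\mathcal L_j|\lesssim2^{jd}$. The resulting bound is $O(hm/(N\alpha))$, which is $O(h^\beta)$ by (1).

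**Masses.** Given $S$, each of $\widehat\mu-\mu$ and $\widehat\mu_l-\mu_l$ satisfies Lemma 2 with $v(B)=\mu(B)/N+32|B|/(N\alpha)^2$. By (1), $m\,v(S)\lesssim h^{2\beta-2}$. Hence
$$\mathbb E\|\widehat\mu-\mu\|_*\lesssim h^\beta,\qquad\mathbb E|\widehat\mu_l-\mu_l|\lesssim h^{\beta-1}.\tag{4}$$

**Layers.** We exhibit a good candidate in each layer. Fix a latent point $u$, and put $x=g(u)$, $y=\widetilde g(u)$ and $t=\chi_l(x)-\chi_l(y)$. The measure
$$\chi_l(x)\delta_x-\chi_l(y)\delta_y-\big(t_+\delta_{\Pi x}-t_-\delta_{\Pi y}\big)$$
has $\|\cdot\|_*$-norm at most $\|x-y\|+t_+\rho(x)+t_-\rho(y)\le5\|x-y\|$. It is nonzero for at most four values of $l$.

Since $\rho\le\operatorname{dist}(\cdot,X')$, conclusion (iii) gives $\chi_lP_{\widetilde g}=\chi_l\widetilde P_l$. Integrating over $u$, we obtain
$$\nu_l=\chi_l\widetilde P_l-\widehat\mu_l+\kappa_l+e_l,$$
where $\kappa_l$ is supported on $S$ and
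$$\sum_l\|e_l\|_*\le20\Delta,\qquad|\kappa_l|\le2\Delta/r_l+|\widehat\mu_l-\mu_l|.$$
By (ii) and (4), $\mathbb E|\kappa_l|\lesssim2^lh^{\beta-1}=4^lma_l$.

Round each mass of $\kappa_l/a_l$ to an adjacent integer, independently and without bias. Lemma 2, with $v(B)=a_l^2|B|$, shows that some outcome $w$ satisfies
$$\Big\|a_l\sum_sw_s\delta_s-\kappa_l\Big\|_*\lesssim hma_l=2^{-l}h^\beta.$$
By concavity, its code length is $O\big(m\log(2+|\kappa_l|/(ma_l))\big)$. By Jensen's inequality, this has expectation $O((l+1)m)$.

The candidates $\nu_l^*$ indexed by $(\widetilde P_l,w)$ do not depend on batch 3, and they satisfy
$$\sum_l\mathbb E\|\nu^*_l-\nu_l\|_*\lesssim h^\beta,\qquad\mathbb E\operatorname{len}(\nu^*_l)\lesssim(l+1)m.$$
Apply Lemma 3 conditionally, with $r=2r_l$, and use (1):
$$
\sum_l\mathbb E\|\widehat\nu_l-\nu_l\|_*\lesssim h^\beta+\sum_{l\ge0}2^{-l}h\left(\sqrt{\frac{(l+1)m}N}+\frac{(l+1)^3m}{N\alpha}\right)\lesssim h^\beta.
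$$
Every term of (3) is now bounded. ∎

### A.3 Proof of the upper bounds in Theorem 1

For (a), let $\psi=\psi_n+(n\delta)^{-\beta/d}$. If $\psi$ exceeds a small constant, output a fixed element of $\mathcal G$. Otherwise, put $\bar\alpha=\max(\alpha,\delta/4)$ and $N=\lfloor n/6\rfloor$, and take the smallest dyadic $h$ with $h^\beta\ge C_0\psi$. For large $C_0$, condition (1) holds with $\bar\alpha$, and $2m\le n\delta/2$.

Permute the examples uniformly at random and run Algorithm 1 at level $\bar\alpha$. Its risk is $O(\psi)$. A given example is an anchor with probability at most $\delta/2$, so the learner is $(\bar\alpha,\delta/2)$-DP. Since $e^{\delta/4}-1\le\delta/2$, it is also $(\alpha,\delta)$-DP, and Lemma 1 applies.

For (b), use $\psi=\psi_n$ and the anchor-free version. ∎

## B Proofs of the lower bounds on memorization

Fix a smooth $\varphi:\mathbb R^d\to[0,1]$, compactly supported in $(0,1)^d$ and equal to one on a set of volume at least $1/2$. For a cell $Q$ with lower corner $z_Q$ and a function $f$, write $f_Q(u)=f((u-z_Q)/h)$. Split $x\in\mathbb R^D$ as $(x',x'')\in\mathbb R^d\times\mathbb R^{D-d}$.

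In both proofs, $a>0$ is a small constant, and $h$ is the smallest dyadic number with $h^\beta\ge C_1\varepsilon$, where $C_1$ is large given $a$. Thus $m\asymp\varepsilon^{-d/\beta}$. We use the fact that a map whose derivatives of order $j\le k+1$ are $O(s^{\beta-j})$, for some $s\le1$, has bounded $\beta$-Hölder norm.

### B.1 Proof of Proposition 1

Put $f=\partial_1\varphi$. For $|t|\le t_0$, a small constant, $\Psi_t(y)=y+t\varphi(y)e_1$ is a diffeomorphism of the unit cube with Jacobian determinant $1+tf\in[1/2,3/2]$. It is the identity near the boundary. Its inverse is jointly smooth in $(t,y)$, so the derivatives of $\Psi_t^{-1}-\mathrm{Id}$ of order at most $k+1$ are $O(|t|)$.

Let $t=t_0h^{\beta-1}$. For $\theta\in[-1,1]^m$, define
$$g_\theta(u)=a\Big(z_Q+h\,\Psi_{t\theta_Q}^{-1}\big((u-z_Q)/h\big),\ 0\Big),\qquad u\in Q.$$
For small $a$ and large $L_0$, these maps belong to $\mathcal G^\circ$. Under $P_{g_\theta}$, the variable $x'/a$ has density $1+t\sum_Q\theta_Qf_Q$. We regard $f_Q$ as a function on $\mathbb R^D$ by evaluating it at $x'/a$.

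Since $\int f=0$, we have $P_{g_\theta}f_Q=t\theta_Qh^d\int f^2$. Let $\widehat\theta_Q$ be $\widehat Pf_Q/(th^d\int f^2)$, clipped to $[-1,1]$. Every sum $\sum_Q\pm f_Q$ is $O(1/h)$-Lipschitz. Hence, for large $C_1$,
$$\frac1m\sum_Q\mathbb E_\theta|\widehat\theta_Q-\theta_Q|\le\frac{C\varepsilon}{ht}\le\frac16.\tag{5}$$

The score $s_Q=tf_Q/(1+t\theta_Qf_Q)$ has mean zero, is $O(t)$, and vanishes outside $Q$. Differentiating the likelihood gives
$$\partial_{\theta_Q}\mathbb E_\theta\widehat\theta_Q=\mathbb E_\theta\Big[\widehat\theta_Q\sum_{i=1}^ns_Q(X_i)\Big].$$
Draw $\theta$ uniformly and set $\Lambda(x)=\sum_Q(1-\theta_Q^2)\widehat\theta_Qs_Q(x)$. Integration by parts in $\theta_Q$, together with (5) and $\mathbb E\theta_Q^2=1/3$, yields
$$\sum_{i=1}^n\mathbb E\Lambda(X_i)=2\sum_Q\mathbb E[\theta_Q\widehat\theta_Q]\ge m/3.\tag{6}$$

We have $|\Lambda|\le C_2t$ and $\mathbb E_\theta\Lambda(X_0)=0$. Consequently, for some $\theta$, the test $T=1/2+\Lambda/(2C_2t)$ satisfies
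$$n(\mathrm{TPR}-\mathrm{FPR})\gtrsim m/t\asymp h^{-(\beta+d-1)}.$$
Finally, Cauchy–Schwarz in each cell bounds the left side of (6) by $Cmt\sqrt{nh^d}$. Thus $n\gtrsim h^{-(2\beta+d-2)}$. ∎

### B.2 Proof of Theorem 2

Each cell receives a random direction, which an accurate learner must recover. A much finer random field gives each example its own signature. We show that the direction cannot be reproduced without one of the signatures.

**Construction.** Set $p=D-d$, define $s$ by $(4s)^d=\gamma/(64n)$, and put $\tau=2^{-d-4}s^\beta$. Choose a smooth $f\ge0$, supported in $(-1,1)^d$, with $\sum_{z\in\mathbb Z^d}f(\cdot-z)^2=1$. Let all $v_Q$ and $w_z$ be independent $\mathcal N(0,I_p/p)$ vectors, and define
$$
W(u)=\sum_zf(u/s-z)w_z,\qquad g(u)=a\Big(u,\ h^\beta\Big[\sum_Q\varphi_Q(u)v_Q+\tau W(u)\Big]\Big).
$$
Each $W(u)$ has law $\mathcal N(0,I_p/p)$. Its values at points that are pairwise $2s$-separated in the maximum norm are independent.

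Let $\Omega$ be the event that all the Gaussian vectors entering $g$ have norm in $[1/2,2]$. Proposition 1 gives $m\lesssim n$. By Gaussian concentration and the assumption on $D$,
$$\mathbb P(\Omega^c)\le2\big(m+(2+1/s)^d\big)e^{-cp}\le1/4.$$
On $\Omega$, we have $\|\tau W\|_\infty\le1/8$ and $g\in\mathcal G^\circ$, with left inverse $x\mapsto x'/a$.

**The test.** Draw $Y_1,\dots,Y_m$ from $\widehat P$ and put $y_j=Y_j''/\|Y_j''\|$, with $y_j=0$ if $Y_j''=0$. Flag $x$ when
$$\max_j\,\langle y_j,W(x'/a)\rangle\ge\frac{\tau}{12n}.$$
Write $X_i=g(U_i)$ for $0\le i\le n$. The next two steps average over the random $g$, without conditioning on $\Omega$.

**False positives.** Except with probability $n(4s)^d=\gamma/64$, the point $U_0$ is $2s$-separated from $U_1,\dots,U_n$. Given such latent points, $W(U_0)$ is independent of the $y_j$. Therefore
$$\mathbb E\,\mathrm{FPR}\le\gamma/64+m\exp\{-p\tau^2/(288n^2)\}\le\gamma/32.$$

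**A recovered direction carries a signature.** Condition on $U_1,\dots,U_n$, and suppose that they are pairwise $2s$-separated. This fails with probability at most $n^2(4s)^d\le1/64$. Given the latent points, the data are equivalent to the vectors
$$Z_i=b_iv_Q+W(U_i),\qquad U_i\in Q,\quad b_i=\varphi_Q(U_i)/\tau\in[0,1/\tau].$$
The Gaussian vector
$$R_Q=\sum_{i:U_i\in Q}b_iW(U_i)-v_Q$$
is uncorrelated with every $Z_i$. It is thus independent of the data, and hence of the $y_j$. Its covariance is at most $2nI_p/(p\tau^2)$.

Let $\mathcal B$ be the event that separation fails or that $\langle y_j,R_Q\rangle<-1/12$ for some $j,Q$. Then
$$\mathbb P(\mathcal B)\le1/64+m^2\exp\{-p\tau^2/(576n)\}\le1/32.$$
Call $Q$ *recovered* if $\langle y_j,v_Q\rangle\ge1/6$ for some $j$. Outside $\mathcal B$, this implies $\sum_{i:U_i\in Q}b_i\langle y_j,W(U_i)\rangle\ge1/12$. Since $\sum_ib_i\le n/\tau$, some training example with $U_i\in Q$ is flagged.

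By Markov's inequality, we can now fix a realization of $g$ in $\Omega$ for which $\mathrm{FPR}\le\gamma$ and $\mathbb P(\mathcal B\mid g)\le1/8$.

**Accuracy forces recovery.** Using an optimal coupling of $\widehat P$ and $P_g$, construct i.i.d. uniform latent points $V_1,\dots,V_m$ with $\mathbb E\|Y_j-g(V_j)\|\le\varepsilon$. The expected number of cells $Q$ with $\varphi_Q(V_j)=1$ for some $j$ is at least $(1-e^{-1/2})m$. If $C_1\ge64/a$, the expected number of $j$ with $\|Y_j-g(V_j)\|>ah^\beta/8$ is at most $m/8$.

When $\varphi_Q(V_j)=1$ and $\|Y_j-g(V_j)\|\le ah^\beta/8$, we have $\|Y_j''/(ah^\beta)-v_Q\|\le1/4$. It follows that
$$\langle y_j,v_Q\rangle\ge\|v_Q\|\,\frac{\|v_Q\|-1/4}{\|v_Q\|+1/4}\ge\frac16.$$
Thus at least $m/4$ cells are recovered in expectation. Different cells contain different examples, so
$$n\,\mathrm{TPR}\ge m/4-m\,\mathbb P(\mathcal B\mid g)\ge m/8.\qquad∎$$

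### B.3 Proof of the lower bounds in Theorem 1

It suffices to consider an $(\alpha,\delta)$-discreet learner that is $\varepsilon$-accurate for some $\varepsilon$ below a small constant. Condition (MEM) implies $\mathrm{TPR}-\mathrm{FPR}\le2(\alpha+\delta)$. Proposition 1 therefore gives $\varepsilon\gtrsim\psi_n$.

If $D\ge D_n$, Theorem 2 with $\gamma=1/n$ also gives $n\delta\ge c\varepsilon^{-d/\beta}-e\gtrsim\varepsilon^{-d/\beta}$. Hence $\varepsilon\gtrsim(n\delta)^{-\beta/d}$. ∎

## C Proof of Proposition 2

Throughout, $J$ is sufficiently large. Set
$$b=1\wedge(\beta-1),\qquad\eta=2^{-\lceil\beta J\rceil},\qquad H=2^{-\lfloor J(\beta+1)/(2\beta)\rfloor},\qquad\bar q=\lfloor bJ/10\rfloor.$$
Then $\eta\asymp h^\beta$, $H\lesssim h^{1/2}$ and $H^\beta\asymp h^{(\beta+1)/2}$. The derivative $\nabla g$ is $b$-Hölder with constant one. Let $\Gamma$ be the set of centers of the dyadic cubes of side $\eta$.

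### C.1 Interpolating labeled anchors

Fix a power of two $K=K(d,\beta)$ with the following property. If a cube is split into $K^d$ equal subcubes and one point $u_i$ is chosen in each, then every $\mathbb R^D$-valued polynomial $p$ of degree at most $k$ satisfies, on that cube,
$$\sup\|p\|\le2\max_i\|p(u_i)\|.\tag{7}$$
Such a $K$ exists because scalar polynomials of degree at most $k$ on the unit cube satisfy $\|\nabla p\|_\infty\le C\|p\|_\infty$. The vector case follows by taking inner products with unit vectors. We may assume $\eta\le h/K$.

A *labeling* is a map $\omega:I\to\Gamma$ with $I\subset\{1,\dots,m\}$. A dyadic cube of side at least $h$ is *full* if each of its $K^d$ subcubes contains a label.

For a cell $Q$, take the smallest full cube containing it. In each subcube, take the anchor of smallest index whose label lies there. Define $g_\omega$ on $Q$ as the least-squares polynomial of degree at most $k$ fitted to these $K^d$ pairs $(\omega(i),X_i)$. Put $g_\omega=0$ on $Q$ if no full cube contains it.

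The true labeling $\omega^*$ sends every $i$ to the center of the $\eta$-cube containing $U_i$. Let $\widetilde g=g_{\omega^*}$, and let $\mathcal E$ be the event that all dyadic cubes of side $H$ are full for $\omega^*$. Larger cubes are then full too. Since $mH^d$ grows as a positive power of $1/h$,
$$\mathbb P(\mathcal E^c)\le(K/H)^de^{-m(H/K)^d}\lesssim h^\beta.$$

On a full cube of side $s\ge h$, a Taylor polynomial of $g$ has residuals $O(s^\beta+\eta)=O(s^\beta)$ at the true labels. The same is therefore true of the least-squares fit. By (7), the fit is within $O(s^\beta)$ of $g$ throughout the cube. In particular,
$$\|g-\widetilde g\|_\infty\le C_3H^\beta\quad\text{on }\mathcal E.\tag{8}$$
A given cube of side $2^ih$ fails to be full with probability at most $K^d\exp(-2^{id}/K^d)$. Summing these probabilities against $(2^{i+1}h)^\beta$ proves (ii).

To construct $\mathcal L_j$, put $s_j=2^{-\lceil j/\beta\rceil}\ge H$. Consider all maps that, on each dyadic cube of side $s_j$, equal the fit to some $K^d$ anchors labeled one per subcube. There are at most $(m|\Gamma|)^{K^ds_j^{-d}}$ such maps, and the logarithm of this number is $O(J2^{jd/\beta})$. On $\mathcal E$, one of them is within $C2^{-j}$ of $g$. Replace each map by a member of $\mathcal G$ within $C2^{-j}$ of it if there is one, and by zero otherwise. This proves (i).

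### C.2 Encoding the labels

Let $\sigma(u)=\min_{\|v\|=1}\|\nabla g(u)v\|$. This function is $b$-Hölder with constant one. Define the *grade* $q(u)$ as the smallest integer $q\ge1$ with $\sigma(u)\ge2^{-q}$, capped at $\bar q$.

**Lemma 4.** *There is a prefix-free code for labelings, decodable from $X_1,\dots,X_m$ alone, such that on $\mathcal E$ each restriction $\omega^*|_I$ has a description of $O\big(m+\sum_{i\in I}q(U_i)\big)$ bits.*

*Proof.* For $q<\bar q$, let $R_q$ be the largest dyadic number with $R_q^b\le c_04^{-q}$, where $c_0$ is a small constant. Our choice of $\bar q$ ensures that
$$R_q\gtrsim h^{1/5},\qquad H/R_q\le c_04^{-q}.$$
A *$q$-chart* is a dyadic cube of side $R_q$ containing a point $u_0$ of grade $q$. Throughout such a cube, $2^{-q-1}\le\sigma\le2^{-q+2}$. Each point thus belongs to at most four charts, and the total volume of all charts is at most four.

Fix a $q$-chart, and write $R=R_q$ and $G=\nabla g(u_0)$. For $u,v$ in the chart,
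$$\|g(u)-g(v)-G(u-v)\|\lesssim R^b\|u-v\|.$$
Let $z$ be its lower corner. On $\mathcal E$, there are anchors $i_0,\dots,i_d$ whose latent points lie in the chart, within $\sqrt dH$ of $z,z+Re_1,\dots,z+Re_d$ respectively. The matrix $V$ with columns $(X_{i_j}-X_{i_0})/R$ satisfies $\|V-G\|\lesssim R^b+H/R$. The smallest eigenvalue of $G^\top G$ is at least $4^{-q}$. For small $c_0$, we obtain $\|V\|\le2$ and
$$\|V^\top g(u)-V^\top g(v)\|\ge\tfrac124^{-q}\|u-v\|\tag{9}$$
on the chart.

The map $F=V^\top g$ takes values in $\mathbb R^d$ and has bounded Hölder norm. On the chart, an approximation $\widetilde F$ with uniform error at most $\eta$ can be specified in $O(J+R^dm)$ bits. Indeed, rounding the coefficients of a Taylor polynomial costs $O(J)$ bits. The remainder, rescaled to the unit cube and divided by $R^\beta$, has bounded Hölder norm. The entropy bound at precision $\eta R^{-\beta}/2$ describes it in $O(R^d\eta^{-d/\beta})=O(R^dm)$ bits.

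The message first says which cubes are charts, and gives $i_0,\dots,i_d$ and $\widetilde F$ for each chart. There are $O(Jm^{1/5})$ possible charts, so by the volume bound this costs $O(J^2m^{1/5}+m)=O(m)$ bits. Next, it gives $I$ in $m$ bits. For each $i\in I$, it gives the grade $q=q(U_i)$ in unary and continues as follows.

- If $q=\bar q$, it gives the label directly, in $O(J)=O(q)$ bits.
- If $q<\bar q$, it names the $q$-chart containing $U_i$, in $O(q)$ bits. The decoder computes $V^\top X_i=F(U_i)$ and lists the points $v\in\Gamma$ of that chart with
$$\|\widetilde F(v)-V^\top X_i\|\le(1+2\sqrt d)\eta.$$
The true label is on this list. By (9), all listed points lie within $O(4^q\eta)$ of $U_i$, so there are $O(4^{qd})$ of them. The rank of the true label costs $O(q)$ bits.

The decoder can determine where each field ends, so the code is prefix-free. ∎

### C.3 Near-critical values are close to the anchors

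**Lemma 5.** *For $1\le q<\bar q$ and dyadic $t\le h$,*
$$\mathbb E\ \mathcal U_d\{u:q(u)>q,\ \operatorname{dist}(g(u),X')>t\}\lesssim2^{-q}t^{-d}/m.$$

*Proof.* Split the latent cube into cubes of side $s=2^qt$. Consider one containing a point $u_0$ with $\sigma(u_0)<2^{-q}$. On it, $g$ differs from its tangent map at $u_0$ by at most $Cs^{1+b}$. This is at most $t/4$, because $2^{q(1+b)}t^b\le h^{4b/5}$.

The tangent map sends this cube into a box of dimension at most $d$, with at most $d-1$ sides of length $O(s)$ and any remaining side of length $O(t)$. Cover the box by $O(2^{q(d-1)})$ sets of diameter $t/2$, and enlarge each by $t/4$.

It follows that $\{q(\cdot)>q\}$ can be partitioned into $O(s^{-d}2^{q(d-1)})=O(2^{-q}t^{-d})$ pieces whose images under $g$ have diameter at most $t$. A piece of volume $p$ contributes only if it contains no latent point of $X'$. Its expected contribution is at most $p(1-p)^m\le1/m$. ∎

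### C.4 Proof of conclusion (iii)

Let $\mathcal M$ consist of the measures $g_\omega\sharp(\mathbf 1_B\,\mathcal U_d)$, where $B$ is a union of cells and $\omega$ is a labeling. Encode $B$ in $m$ bits and $\omega$ by Lemma 4. Fix $l$, put $t=2^{-l}h$, and work on $\mathcal E$.

If $t<4C_3H^\beta$, then $l\gtrsim J$. Take $\widetilde P_l=P_{\widetilde g}$, whose code length is $O(mJ)=O(lm)$.

Otherwise, let $B$ be the union of the cells containing a point $u$ with $\operatorname{dist}(g(u),X')>t/4$. By (8), $B$ contains every $u$ with $\operatorname{dist}(\widetilde g(u),X')>t/2$. Thus $\widetilde P_l=\widetilde g\sharp(\mathbf 1_B\,\mathcal U_d)$ agrees with $P_{\widetilde g}$ on the required set.

Let $I$ consist of the anchors used to define $\widetilde g$ on $B$. Restricting $\omega^*$ to $I$ changes neither the smallest full cube nor the selected anchors for any cell in $B$. Hence $\widetilde P_l$ is described by $B$ and $\omega^*|_I$.

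Put $q(Q)=\min_{u\in Q}q(u)$. Each cell $Q$ uses $K^d$ anchors, whose latent points lie within $\sqrt dH$ of every point of $Q$. Since $(\sqrt dH)^b\le2^{-\bar q}$, their grades are at most $q(Q)+1$. Lemma 4 gives
$$\operatorname{len}(\widetilde P_l)\lesssim m+\sum_{Q\subset B}q(Q).$$

Because $g$ is 1-Lipschitz, each cell in $B$ contains a set of volume at least $ct^d$ on which $\operatorname{dist}(g(\cdot),X')>t/8$. Lemma 5, applied at $t/8$, therefore yields
$$\mathbb E\,\#\{Q\subset B:q(Q)>q\}\lesssim2^{-q}t^{-2d}/m=2^{2ld-q}m$$
for $1\le q<\bar q$. This count is always at most $m$, and it is zero for $q\ge\bar q$. Summing over $q$, we conclude that
$$\mathbb E[\mathbf 1_{\mathcal E}\operatorname{len}(\widetilde P_l)]\lesssim m+m\sum_{q\ge1}\big(1\wedge2^{2ld-q}\big)\lesssim(l+1)m.\qquad∎$$
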